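\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\Tr{{\rm Tr}}
\def\vol{{\rm vol}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\arccosh{\operatorname{arccosh}}
\def\la{\langle}
\def\ra{\rangle}

\title[A Torelli theorem for the spectral action]{A Torelli theorem for the spectral action of Robertson--Walker spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the coefficients of the asymptotic expansion of the spectral action determine the scaling factor and the spatial curvature of a compact Euclidean Robertson--Walker spacetime with real analytic periodic scaling factor. On $S^1\times S^3$ they determine the metric up to isometry, and hence the exact spectral action. No genericity or symmetry is assumed. The same method shows that the heat invariants of the Laplacian determine a real analytic torus of revolution up to local isometry.
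\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the model of gravity based on the spectral action \cite{CCact}, a spacetime is seen only through the spectrum of its Dirac operator, and in practice only through the coefficients $a_{2n}$ of the large energy expansion of the action. Much is known about these coefficients for Euclidean Robertson--Walker metrics. They were computed up to $a_{10}$ in \cite{CC}, their rationality was established in \cite{FGK}, and formulae to all orders were given in \cite{FKM}. Fathizadeh and Marcolli \cite{FM} identified them, before the integration in time, with periods of mixed Tate motives, and this was extended to Bianchi IX metrics in \cite{FFM}. All these results go from the spacetime to the numbers. As with any system of periods, one wants to know whether one can go back, that is, whether a Torelli theorem holds. In physical terms, the question is how much of the geometry survives when the action is replaced by its asymptotic expansion.

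\smallskip

We answer this question for all metrics $dt^2+a(t)^2d\sigma^2$ on $(\R/L\Z)\times\Sigma$, where $a$ is real analytic and $\Sigma$ is a closed three-manifold of constant curvature $K$, of any sign. Our main result, Theorem~\ref{main}, says that {\em two such spacetimes have the same coefficients $a_{2n}$ if and only if they have the same volume and}
$$ \tilde a(t)=c\,a(\pm t+t_0),\qquad \tilde K=c^2K $$
{\em for some constants $c>0$ and $t_0$.} When both spatial sections are the unit sphere, the two spacetimes are then isometric. So in this case the asymptotic expansion determines every eigenvalue of the Dirac operator, once a spin structure is chosen.

\smallskip

For smooth metrics nothing of this kind is true: moving two disjoint bumps relative to each other changes no local invariant. Zelditch \cite[\S 2]{Zel2} recalls this example and suggests that heat invariants may be more useful for analytic metrics. The positive results surveyed there use a few coefficients to recognize special metrics, such as round spheres. We know of no earlier infinite dimensional class of closed Riemannian manifolds whose members are distinguished by their heat invariants. The results on warped products that use the whole spectrum have needed extra hypotheses: mirror symmetry in \cite{BH}, and a single nondegenerate equator with a condition on the length spectrum in \cite{Zel1}. The theorems of \cite{HKLV} on Liouville tori concern deformations of generic metrics. For a single Hill operator with quasi-analytic potential the heat invariants determine the spectrum, see \cite{Nov}, but the KdV flows prevent them from determining the potential.

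\smallskip

In Section~\ref{HillSec} we reduce the Dirac operator to a differential equation with two parameters, which can be read as a Hill equation in either one. In Section~\ref{HeatSec} we show that the coefficients determine a density of states. This uses classical WKB estimates; for related work on the growth and summation of heat expansions see \cite{BGK}, \cite{Har}, \cite{LLT}. The density of states has a faint singularity for each high spectral gap. In Section~\ref{GapSec} we read off from it a period of the spectral curve, and continue this period from real to imaginary energy. In Section~\ref{SemiSec} we prove that these periods determine the spectrum of a semiclassical operator with error $O(h^{5/2})$. The tool is a weighted Dirichlet integral of the quasimomentum, in the tradition of \cite{MO}, \cite{Kor1}. Sections~\ref{GapSec} and~\ref{SemiSec} contain the main new ideas. In Section~\ref{TorSec} we isolate one potential well and recover it by the Abel inversion of Gurarie \cite{Gur} and Colin de Verdi\`ere \cite{CdV2}. Section~\ref{ToriSec} treats the Laplacian on tori of revolution, and Section~\ref{MotSec} returns to periods and motives.

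\subsection{The spectral action and its coefficients}

Let $D$ be the Dirac operator of a closed Riemannian spin four-manifold. The expansion of the spectral action $\Tr f(D/\Lambda)$ as $\Lambda\to\infty$ has terms $a_{2n}\Lambda^{4-2n}$, multiplied by constants that depend only on $f$, where
$$ \Tr(e^{-sD^2})\sim\sum_{n\geq0}a_{2n}\,s^{n-2}\qquad(s\to0^+). $$
Each $a_{2n}$ is the integral of a universal polynomial in the curvature and its covariant derivatives, so it does not depend on the spin structure. In this paper $a_{2n}$ is always the number obtained after all integrations, including the one in time.

\section{Robertson--Walker metrics and Hill operators}\label{HillSec}

Let $\Sigma$ be a closed connected oriented three-manifold with a metric $d\sigma^2$ of constant curvature $K\in\R$. Let $a$ be a positive real analytic function with a period $L$, not necessarily minimal. We call
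$$ M=(\R/L\Z)\times\Sigma,\qquad ds^2=dt^2+a(t)^2d\sigma^2 $$
an {\em analytic Robertson--Walker spacetime}. We write
$$ w=1/a,\qquad \la f\ra=\frac1L\int_0^Lf\,dt,\qquad P(\lambda)=\lambda^2-K/4 . $$
Primes on $a$ and $w$ are derivatives in $t$. The conformal time $x$ is defined by $dx=w\,dt$. Objects attached to a second spacetime carry a tilde.

Replacing $(a,d\sigma^2,K)$ by $(ca,c^{-2}d\sigma^2,c^2K)$ does not change the metric. We use this freedom to assume, until Section~\ref{TorSec}, that
\begin{equation}\label{norm}
L\,\vol(\Sigma)=\tilde L\,\vol(\tilde\Sigma)=\pi^2 .
\end{equation}
The cosmological and Einstein--Hilbert terms are then
\begin{equation}\label{a0a2}
a_0=\tfrac14\la a^3\ra,\qquad a_2=-\tfrac18\la a(K+a'^2)\ra .
\end{equation}

\subsection{Two families of Hill operators}

If $\Sigma$ is the round sphere of curvature $K>0$, then by \cite[\S 3]{CC} the operator $D^2$ is the direct sum of the operators
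$$ H_\lambda=-\partial_t^2+\lambda^2w^2+\lambda w',\qquad \lambda\in\sqrt K\,(\Z+\tfrac12), $$
with multiplicities $2P(\lambda)/K$. We choose the spin structure that gives periodic boundary conditions. For any $K$ we consider $H_\lambda$ for all $\lambda$, together with the system
\begin{equation}\label{system}
Y'=\begin{pmatrix}m&\lambda w\\ \lambda w&-m\end{pmatrix}Y .
\end{equation}
Let $\Delta(m,\lambda)$ be half the trace of its monodromy over $[0,L]$. This is an entire function. Conjugation by constant matrices shows that it is even in each variable, and
\begin{equation}\label{axes}
\Delta(m,0)=\cosh(Lm),\qquad \Delta(0,\lambda)=\cosh(L\la w\ra\lambda).
\end{equation}
A solution of \eqref{system} satisfies $(H_\lambda+m^2)(Y_1+Y_2)=0$ and $(\widehat H_m+\lambda^2)Y_1=0$, where
$$ \widehat H_m=-\partial_x^2+m^2a^2+m\,a_x . $$
Thus $\Delta(iE,\lambda)$ is half the trace of the monodromy of $H_\lambda$ at energy $E^2$, and $\Delta(m,i\kappa)$ plays the same role for $\widehat H_m$ at energy $\kappa^2$. For real parameters both operators have the form $(\partial+f)(-\partial+f)$ with $f$ real, so they are nonnegative.

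\subsection{The quasimomentum}

We recall some facts from \cite{MO}, \cite{Kor1}, \cite{Kor2}. Let $-\partial^2+W\geq0$ have a smooth real potential of period $L_0$, and let $\delta(\kappa)$ be half the trace of its monodromy at energy $\kappa^2$. Its quasimomentum, which we divide by $L$, is a holomorphic map $\xi$ of the upper half plane $\C_+$ to itself. It is continuous up to $\R$, and satisfies $\cos(L\xi)=\delta$ and $\xi(-\bar\kappa)=-\overline{\xi(\kappa)}$.

On $[0,\infty)$ the function $\re\xi$ is nondecreasing and starts from $0$. We call the numbers $\nu\in\frac\pi L\Z_{\geq0}$ {\em labels}, and the interval $\{\re\xi=\nu\}$, which may be a point, the {\em gap} with label $\nu$. On the gaps $L\im\xi=\arccosh|\delta|$, and elsewhere $\im\xi=0$. For $\nu>0$ the squares of the endpoints are two consecutive periodic or antiperiodic eigenvalues. The function $\im\xi$ decreases rapidly on $\R$, and
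\begin{equation}\label{cauchy}
\xi(\kappa)=\frac{L_0}L\kappa+\frac1\pi\int_\R\frac{\im\xi(s)}{s-\kappa}\,ds .
\end{equation}
There is a full asymptotic expansion at infinity, uniform in $\overline{\C_+}$, which begins
\begin{equation}\label{kdv}
L\xi(\kappa)=L_0\kappa-\frac1{2\kappa}\int_0^{L_0}W-\frac1{8\kappa^3}\int_0^{L_0}W^2+O(|\kappa|^{-5}).
\end{equation}
We also use the Thouless formula, in the form
\begin{equation}\label{thouless}
\partial_y\im\xi(\kappa+iy)=\frac1\pi\int_\R\frac{y\;d\re\xi(s)}{(s-\kappa)^2+y^2}\qquad(\kappa\in\R,\ y>0).
\end{equation}

We denote the quasimomentum of $H_\lambda$ by $p(E,\lambda)=u+iv$, and that of $\widehat H_m$ by $k(\kappa,m)$. For $m>0$ and $\lambda\geq 0$ they are related to the positive solution $\gamma(m,\lambda)$ of $\cosh(L\gamma)=\Delta$ by $p(im,\lambda)=k(i\lambda,m)=i\gamma(m,\lambda)$.

\section{Heat expansion and the density of states}\label{HeatSec}

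Define the integrated density of states of the spacetime by
$$ \cN(E)=\int_0^\infty P(\lambda)\,u(E,\lambda)\,d\lambda\qquad(E\geq0). $$
The integrand vanishes for $\lambda>C(1+E)$, and $\cN$ is a continuous function which is $O((1+E)^4)$. Put $z=m^2$. By \eqref{thouless} we have $\partial_z\gamma=\frac1\pi\int_0^\infty(E^2+z)^{-1}d_Eu$, so that
\begin{equation}\label{Xi}
\Xi(z):=\int_0^\infty P(\lambda)\,\partial_z^3\gamma\,d\lambda=\frac{12}\pi\int_0^\infty\frac{E\,\cN(E)}{(E^2+z)^4}\,dE .
\end{equation}

For complex $(m,\lambda)$ let $R=|m|+|\lambda|$ and let $q=\sqrt{m^2+\lambda^2w^2}$ be the principal root. The formal solution $\sum_{j\geq-1}r_j$ of the Riccati equation
\begin{equation}\label{ric}
r'+r^2=q^2+\lambda w'
\end{equation}
is given by
$$ r_{-1}=q,\qquad 2qr_0=\lambda w'-q',\qquad 2qr_{j+1}=-r_j'-\sum_{i=0}^jr_ir_{j-i}\quad(j\geq0). $$
The mean $\gamma_j=\la r_j\ra$ is homogeneous of degree $-j$ in $(m,\lambda)$. Also $\gamma_0=0$, since $r_0$ is $w'$ times a function of $w$.

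\begin{lem}\label{gevrey}
Given $\epsilon>0$, there are $c,C,m_0>0$ with the following property. On the set where $|q|>\epsilon R$ and $\re q>m_0$ for all real $t$, the equation $\cosh(L\gamma)=\Delta$ has a holomorphic solution $\gamma$, which is the positive one for real $(m,\lambda)$, and
$$ |\gamma_N|+\Big|\gamma-\sum_{j=-1}^N\gamma_j\Big|\leq C^{N+1}N!\,R^{-N}\qquad(1\leq N\leq cR). $$
\end{lem}

\proof On a strip $|\im t|<\delta$, with $\delta$ depending only on $a$ and $\epsilon$, the function $q$ is holomorphic and periodic, $|q|\geq\epsilon R/2$, and $r_0$ is uniformly bounded. The norms $\|f\|_j=\sup(\delta-|\im t|)^j|f(t)|$ satisfy $\|f'\|_{j+1}\leq e(j+1)\|f\|_j$, by Cauchy's inequality. Since $\sum_{i=0}^ji!(j-i)!\leq(j+1)!$, induction gives $\|r_j\|_j\leq C_1C_2^j\,j!\,R^{-j}$.

The truncation $r^N=\sum_{j=-1}^Nr_j$ solves \eqref{ric} with the error
$$ e_N=r_N'+\sum_{0\leq i,l\leq N,\ i+l\geq N}r_ir_l . $$
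If $c$ is small and $1\leq N\leq cR$, then on the real axis $|e_N|\leq C^{N+1}N!R^{-N}\leq1$ and $|r^N-q|\leq C$. For $m_0$ large we get $\re r^N\geq2$. The operator $\partial_t+2r^N$ then has an inverse of norm at most $1/4$ on continuous periodic functions. By contraction, the equation $\eta'+2r^N\eta=-e_N-\eta^2$ has a periodic solution with $\sup|\eta|\leq\sup|e_N|$, which is holomorphic in the parameters.

So $r=r^N+\eta$ solves \eqref{ric} and $\re r>0$. The function $\exp\int r$ is the growing Floquet solution of $(H_\lambda+m^2)\psi=0$, which is unique up to a scalar. Hence $r$ does not depend on $N$, and $\gamma=\la r\ra$ has the required properties.
\endproof

\begin{prop}\label{XiHeat}
As $z\to+\infty$, we have $\Xi(z)\sim\frac12\sum_{n\geq0}n!\,a_{2n}\,z^{-n-1}$.
\end{prop}

\proof Suppose first that $\Sigma$ is a round sphere. The right hand side is the expansion of $\Tr(D^2+z)^{-3}=\frac12\int_0^\infty s^2e^{-sz}\Tr(e^{-sD^2})\,ds$. The function $\Delta-1$ has order $1/2$ in $z$, and its zeros are the negatives of the periodic eigenvalues. Hence
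$$ \Tr(H_\lambda+z)^{-3}=\tfrac12\partial_z^3\log(\Delta-1)=\tfrac12\partial_z^3\big(L\gamma+2\log(1-e^{-L\gamma})\big). $$
Let $m$ be large and real, and let $\delta$ be small. For $|\im\lambda|\leq\delta m$ and $|z'-z|\leq\delta R^2$, Lemma~\ref{gevrey} applies at $(\sqrt{z'},\lambda)$ and gives $cR\leq\re\gamma\leq|\gamma|\leq CR$. By Cauchy's inequality $\partial_z^3\gamma=O(R^{-5})$ in this strip, and the logarithm contributes $O(e^{-cR})$. Poisson summation in $\lambda$ and the evenness of $\gamma$ now give
$$ \Tr(D^2+z)^{-3}=2LK^{-3/2}\,\Xi(z)+O(e^{-cm})=\frac{L\,\vol(\Sigma)}{\pi^2}\,\Xi(z)+O(e^{-cm}). $$

We have not used \eqref{norm} so far. Now fix $a$ and let $K$ vary. In an orthonormal frame, the curvature and its covariant derivatives are polynomials in $K$, $w$ and the derivatives of $a$. So $a_{2n}/(L\,\vol(\Sigma))$ is a polynomial in $K$, independent of $\Sigma$. The function $\Xi$ is affine in $K$. Thus the expansion proved for $K>0$ holds for every $K$.
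\endproof

\begin{thm}\label{DOS}
If two analytic Robertson--Walker spacetimes have the same coefficients $a_{2n}$, then $\cN=\tilde\cN$.
\end{thm}

\proof For $\lambda=\rho m$ with $\rho\geq0$ we have $q=m\sqrt{1+\rho^2w^2}$. So Lemma~\ref{gevrey} applies in the whole half plane $\re m>m_0$, uniformly in $\rho$, and
$$ G(m)=m\int_0^\infty P(\rho m)\Big(\gamma-\sum_{j=-1}^4\gamma_j\Big)(m,\rho m)\,d\rho $$
is holomorphic there. We have $\gamma_j(m,\rho m)=m^{-j}\gamma_j(1,\rho)$, and $R=|m|(1+\rho)$. The lemma with fixed $N$ gives an expansion $G\sim\sum_{j\geq2}g_jm^{-j}$. The lemma with $N=\lfloor c'|m|\rfloor$, for a small $c'$, gives
\begin{equation}\label{optimal}
G(m)=\sum_{2\leq j\leq N-3}g_jm^{-j}+O(e^{-c''|m|})
\end{equation}
uniformly in the half plane. We take the same constants for both spacetimes.

For real $m$, return to the variable $\lambda$ and differentiate under the integral. By homogeneity, $\Xi-\partial_z^3G$ is a Laurent polynomial in $m$. Proposition~\ref{XiHeat} gives $\Xi-\tilde\Xi=O(m^{-\infty})$, so $g_j=\tilde g_j$ for all but finitely many $j$. By \eqref{optimal}, $G-\tilde G$ differs from a Laurent polynomial by a function which is holomorphic and $O(e^{-c''|m|})$ in a half plane. Such a function is zero, by Watson's uniqueness theorem. Hence $\Xi-\tilde\Xi$ is a Laurent polynomial in $m$, and being $O(m^{-\infty})$ it vanishes. Stieltjes inversion in \eqref{Xi} gives $\cN=\tilde\cN$.
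\endproof

\section{The gap periods}\label{GapSec}

For a label $\nu>0$ we set
\begin{align*}
\Pi_\nu(E)&=\int_{\{\lambda>0\,:\,u(E,\lambda)=\nu\}}P(\lambda)\,v(E,\lambda)\,d\lambda,\\
A_\nu(m)&=\int_{\{\kappa>0\,:\,\re k(\kappa,m)=\nu\}}(\kappa^2+K/4)\,\im k(\kappa,m)\,d\kappa .
\end{align*}
These are periods on the curve $y^2=\Delta^2-1$, and they are weighted forms of the action variables of integrable systems \cite{FlMc}. We show that $\cN$ determines them for large $\nu$.

\begin{lem}\label{analytic}
The function $A_\nu$ is real analytic on $(0,\infty)$. There is a constant $C$ such that, for all $\nu>0$, the function $\Pi_\nu$ vanishes for $E<\nu-C/\nu$ and is real analytic for $E>\nu+C/\nu$.
\end{lem}

\proof Consider a gap $[y_1,y_2]$ in the variable $y=\kappa$ or $y=\lambda$, depending on the other parameter. Suppose its endpoints are simple zeros of $\Delta^2-1$, or one double zero if they coincide. The function $\arccosh^2$ is holomorphic near $[1,\infty)$, with a simple zero at $1$. By Weierstrass preparation, on the gap
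$$ \arccosh|\Delta|=g\sqrt{(y-y_1)(y_2-y)}, $$
where $g$, $y_1+y_2$ and $y_1y_2$ are real analytic. Substitute $2y=y_1+y_2+(y_2-y_1)s$ with $|s|\leq1$. The integral of this function against a polynomial is then analytic and even in $y_2-y_1$, so it is analytic in the parameter. This proves the claim for $A_\nu$.

Let $E_\nu^-(\lambda)\leq E_\nu^+(\lambda)$ be the endpoints of the gap of $H_\lambda$ with label $\nu$, and let $\lambda_0=1+\max|a'|$. For $0\leq\lambda\leq\lambda_0$ the min-max principle gives $|E_\nu^\pm(\lambda)-\nu|\leq C/\nu$. For $\lambda\geq\lambda_0$ we have
$$ \partial_\lambda H_\lambda=w^2(2\lambda-a')>0 . $$
So every analytic branch of periodic or antiperiodic eigenvalues has positive derivative there, and tends to infinity. It follows that $\Pi_\nu(E)=0$ for $E<\nu-C/\nu$. For $E>\nu+C/\nu$ the domain of integration is an interval in $(\lambda_0,\infty)$. Locally $\Delta^2-1$ is a unit times the product of the factors $E^2-(\text{branch})$, so the endpoints have the multiplicities required above.
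\endproof

Fix $0<\epsilon<\frac14\min(1,\pi/L,\pi/\tilde L)$. We write $\tilde\nu$ for labels of the second spacetime, which lie in $\frac\pi{\tilde L}\Z$.

\begin{lem}\label{match}
Suppose $\cN=\tilde\cN$, and let $\nu$ be large. If some label $\tilde\nu$ satisfies $|\nu-\tilde\nu|<\epsilon$, then $\Pi_\nu=\tilde\Pi_{\tilde\nu}$ on $(\nu-2\epsilon,\nu+2\epsilon)$. Otherwise $\Pi_\nu\equiv0$.
\end{lem}

\proof Work on $|E-\nu|<1$, and take $\lambda_1$ so large that $u=\tilde u=0$ there for $\lambda\geq\lambda_1-1$. The function $\int_0^{\lambda_1}(Pp-\tilde P\tilde p)\,d\lambda$ is holomorphic in $\C_+$ and continuous up to the boundary. On our interval its real part is $\cN-\tilde\cN=0$. By Schwarz reflection, its imaginary part is real analytic there. This imaginary part is
$$ \sum_{\nu'>0}\Pi_{\nu'}-\sum_{\tilde\nu'>0}\tilde\Pi_{\tilde\nu'} $$
plus the contributions of the two gaps with label $0$. The sums are finite. Each of the last two contributions is an integral from a simple zero of $\Delta^2-1$, or of $\tilde\Delta^2-1$, up to $\lambda_1$, so it is analytic as in Lemma~\ref{analytic}.

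In the first case, Lemma~\ref{analytic} shows that all terms other than $\Pi_\nu$ and $\tilde\Pi_{\tilde\nu}$ are analytic on $(\nu-2\epsilon,\nu+2\epsilon)$. So $\Pi_\nu-\tilde\Pi_{\tilde\nu}$ is analytic there. It vanishes near the left endpoint, hence everywhere. In the second case the same argument applies to $\Pi_\nu$ alone on $(\nu-\epsilon/2,\nu+\epsilon/2)$, and $\Pi_\nu$ vanishes further to the right by analyticity.
\endproof

We now pass from real to imaginary energy, in the simply connected domain
$$ \cD_\nu=\{-1<\re E<\nu+1,\ |\im E|<1\}\smallsetminus\{|\re E-\nu|\leq\epsilon/4,\ \im E\leq\epsilon/4\}. $$

\begin{lem}\label{continue}
For large $\nu$ there is a holomorphic function $\Omega_\nu$ on $\cD_\nu$ such that $\Omega_\nu^2=\Pi_\nu^2$ on $(\nu+\epsilon/4,\nu+1)$, and $|\Omega_\nu(im)|=A_\nu(m)$ for $0<m<1$.
\end{lem}

\proof Put $\zeta=\lambda^2$ and $\phi(E,\zeta)=\la\sqrt{E^2-\zeta w^2}\ra$. On the compact arc $\{0\leq E\leq1,\ \zeta\leq0,\ \phi=1\}$ the radicand is positive and $\partial_\zeta\phi\neq0$. Apply the implicit function theorem along this arc, and rescale by $\nu$. For large $\nu$ we obtain a holomorphic inverse $\zeta=Z(E,\phi)$, defined for $E\in\cD_\nu$ and $|\phi-\nu|\leq\epsilon/8$. It is real when $E^2$ and $\phi$ are real. Therefore
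$$ c\nu\leq|\sqrt{E^2-Zw^2}|\leq C\nu,\qquad \im\sqrt{E^2-Zw^2}=O(1) . $$
The function $Z$ vanishes only where $\phi=E$, and this is excluded. So we can choose a holomorphic root $\lambda=\sqrt Z$.

For the two choices $q=\pm i\sqrt{E^2-Zw^2}$, let $\psi_\pm=\exp\int_0^t(q+r_0)$. The function $q+r_0$ solves \eqref{ric} with the bounded error $r_0'+r_0^2$. The matrix with columns $(\psi_\pm,\psi_\pm'/\nu)$ and its inverse are bounded on $[0,L]$, and $\psi_\pm(t+L)=e^{\pm iL\phi}\psi_\pm(t)$. Variation of constants gives
$$ \Delta(iE,\lambda)=\cos(L\phi)+O(1/\nu). $$
Hence $\Theta=L^{-2}\arccos^2(\cos(L\nu)\,\Delta)$ is holomorphic on the disc $|\phi-\nu|\leq\epsilon/8$, and equals $(\phi-\nu)^2+O(1/\nu)$. By Rouch\'e's theorem it has exactly two zeros there. Define
$$ \Omega_\nu(E)=\frac1{2i}\oint_{|\phi-\nu|=\epsilon/8}P(\lambda)\sqrt\Theta\,d\lambda, $$
with the root that is close to $\phi-\nu$ on the circle. This is holomorphic in $E$.

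Let $E\in(\nu+\epsilon/4,\nu+1)$. On the real diameter of the disc, $\lambda$ is real and $O(\sqrt\nu)$. Put $Q=E^2-\lambda^2w^2-\lambda w'$. The Pr\"ufer angle satisfies $\vartheta'=\sqrt Q+\frac{Q'}{4Q}\sin2\vartheta$, so $u=\phi+o(1)$ as $\nu\to\infty$. Thus the gap with label $\nu$ lies inside the diameter, and its endpoints are the two zeros of $\Theta$. On the gap $\Theta=-v^2$, and shrinking the contour onto it gives $\Omega_\nu=\pm\Pi_\nu$.

Let $E=im$ with $0<m<1$. On the real diameter $\lambda=\pm i\kappa$, with $\kappa$ positive and of order $\nu$. The potential of $\widehat H_m$ is bounded, so $\re k=\la w\ra\kappa+o(1)=\phi+o(1)$. The same argument gives $\Omega_\nu(im)=\pm iA_\nu(m)$. Finally $A_\nu(m)\geq0$, because $\kappa$ is large on the gap.
\endproof

\begin{thm}\label{periods}
Suppose $\cN=\tilde\cN$. For each small $\epsilon>0$ there is a $\nu_0$ with the following property. For every label $\nu>\nu_0$ with $A_\nu\not\equiv0$, there is a unique label $\tilde\nu$ with $|\nu-\tilde\nu|<\epsilon$, and
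$$ A_\nu(m)=\tilde A_{\tilde\nu}(m)\qquad\text{for all }m>0 . $$
The same holds with the two spacetimes exchanged.
\end{thm}

\proof Lemmas~\ref{analytic} and~\ref{continue} give $\Pi_\nu\not\equiv0$. So the label $\tilde\nu$ exists by Lemma~\ref{match}, and $\Omega_\nu^2=\tilde\Omega_{\tilde\nu}^2$ on $(\nu+\frac32\epsilon,\nu+2\epsilon)$. This interval is joined to the segment $i(0,1)$ inside $\cD_\nu\cap\cD_{\tilde\nu}$, by going up to the line $\im E=1/2$ and following it to the left. Hence $A_\nu=\tilde A_{\tilde\nu}$ on $(0,1)$, and on $(0,\infty)$ by analyticity.
\endproof

\section{Gap periods and the semiclassical spectrum}\label{SemiSec}

Throughout this section the two spacetimes have the same coefficients. We put $m=1/h$ and study the operator $h^2\widehat H_{1/h}=-h^2\partial_x^2+a^2+h\,a_x$ as $h\to0$. Its quasimomentum and the classical limit of it are
$$ \theta_h(\mu)=h\,k(\mu/h,1/h),\qquad \theta_0(\mu)=i\la\sqrt{1-\mu^2w^2}\ra . $$
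For $h\geq0$ write $\theta_h=U_h+iV_h$ and $P_h=\mu^2+Kh^2/4$. On $[0,\infty)$ define a measure and its tail by
$$ d\tau_h=P_hV_h\,d\mu,\qquad \Phi_h(\mu)=\tau_h([\mu,\infty)). $$
For $h>0$, on the gap with label $\nu>0$ we have $U_h=h\nu$, and this gap has mass $h^4A_\nu(1/h)$. We shall use the following properties.

Near $\mu=0$, the function $\theta_h$ extends to an even holomorphic function, and $\theta_h(0)=i$ by \eqref{axes}. At infinity, for fixed $h\geq0$, \eqref{kdv} gives
\begin{equation}\label{thetainf}
\theta_h=\la w\ra\mu-\frac{\la a\ra}{2\mu}-\frac{\la a^3\ra+h^2\la aa'^2\ra}{8\mu^3}+O(|\mu|^{-5}).
\end{equation}
Comparing this with \eqref{cauchy}, and using \eqref{a0a2}, we get
\begin{equation}\label{mass}
\Phi_h(0)=\frac\pi{16}\Big(\la a^3\ra+h^2\la a(K+a'^2)\ra\Big)=\frac\pi4(a_0-2h^2a_2)=\tilde\Phi_h(0).
\end{equation}

By Lemma~\ref{gevrey}, $\theta_h\to\theta_0$ locally uniformly in $\C_+$. By \eqref{cauchy} and \eqref{thouless}, it follows that $V_h\,d\mu\to V_0\,d\mu$ vaguely on $\R$, and that the monotone functions $U_h$ converge locally uniformly to $U_0$. Moreover $V_h(\mu)\leq V_h(\mu+i)$ is locally bounded, uniformly in $h$.

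Let $\alpha=\min a$. For any fixed $\nu_0$ there is a $C$ such that, for small $h$,
\begin{equation}\label{low}
U_h=0\ \text{ on }[0,\alpha-Ch],\qquad U_h>h(\nu_0+1)\ \text{ on }[\alpha+Ch,\infty).
\end{equation}
The first statement holds because the potential is at least $\alpha^2-O(h)$. The second follows from the min-max principle, with test functions supported within $\sqrt h$ of a minimum of $a$.

\subsection{A comparison lemma}

\begin{lem}\label{compare}
Let $h\geq0$ be small and $y_0\geq0$. Suppose that $P_h=\tilde P_h$, and that the image measures $(U_h)_*\tau_h$ and $(\tilde U_h)_*\tilde\tau_h$ agree on $(y_0,\infty)$. Put
$$ F(\mu)=\int_0^\mu P_h\,(\theta_h-\tilde\theta_h)\,d\mu . $$
\begin{enumerate}
\item On $(0,\infty)$ we have $\re F'=P_h(U_h-\tilde U_h)$ and $\im F=\tilde\Phi_h-\Phi_h$. The product $\re F'\cdot\im F$ is nonnegative wherever $\max(U_h,\tilde U_h)>y_0$.
\item Let $\omega$ be an even real Laurent polynomial whose leading term at infinity is $\mu^{-j}$, with $j\geq0$. Suppose that $f=\omega F$ is holomorphic at $0$, with $f(0)=0$, and that $f'=O(|\mu|^{-2})$ at infinity. Then
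$$ \iint_{\C_+}|f'|^2\leq-2\int_0^\infty\omega^2\,\re F'\,\im F\,d\mu . $$
\end{enumerate}
\end{lem}

\proof The formulae in (1) follow from \eqref{mass}. By \eqref{low}, $P_h$ is positive wherever $U_h$ or $\tilde U_h$ is. Suppose that $y=U_h(\mu)$ exceeds both $y_0$ and $\tilde U_h(\mu)$. By monotonicity,
$$ \Phi_h(\mu)\leq\tau_h\{U_h\geq y\}=\tilde\tau_h\{\tilde U_h\geq y\}\leq\tilde\Phi_h(\mu). $$
The opposite case is symmetric, and (1) follows.

For (2), note that $F$ is $C^1$ up to the boundary and $F(-\bar\mu)=\overline{F(\mu)}$. So $f$ has a real limit $f_\infty$ at infinity. On the real axis,
$$ \omega^2\,\re F'\,\im F=\re f'\,\im f-\tfrac12\im(\omega\omega'F^2), $$
and the left hand side is even. Since $\re f'$ is the vertical derivative of $\im f$, Green's formula shows that the first term on the right has integral $-\iint|f'|^2$ over $\R$. The function $\omega\omega'F^2=(\omega'/\omega)f^2$ is holomorphic in $\C_+$ and at $0$, and equals $-(jf_\infty^2+o(1))/\mu$ at infinity. By Cauchy's theorem on a large half disc, the second term contributes $-j\pi f_\infty^2/2\leq0$.
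\endproof

\subsection{The classical limit}

\begin{prop}\label{classical}
We have $\theta_0=\tilde\theta_0$ and $K=\tilde K$. In particular $\la w\ra$, $\la a\ra$, $\min a$ and $\max a$ are the same for the two spacetimes.
\end{prop}

\proof For a continuous function $g$ with compact support in $(0,\infty)$,
$$ \int g(U_h)\,d\tau_h=h^4\sum_\nu g(h\nu)A_\nu(1/h). $$
For small $h$ only large labels occur, and their total mass is bounded. By Theorem~\ref{periods}, the corresponding sum for the second spacetime has the same masses, at points displaced by less than $h\epsilon$. Letting $h\to0$, we find that $(U_0)_*\tau_0=(\tilde U_0)_*\tilde\tau_0$ on $(0,\infty)$.

Apply Lemma~\ref{compare} with $h=y_0=0$ and $\omega=\mu^{-4}$. Since $\theta_0-\tilde\theta_0$ is even near $0$ and vanishes at $0$, we have $F=O(\mu^5)$ there. At infinity $f'=O(|\mu|^{-3})$ by \eqref{thetainf}. By part (1), $\re F'\cdot\im F\geq0$ on all of $(0,\infty)$. So part (2) gives $f=0$, that is, $\theta_0=\tilde\theta_0$. The means $\la w\ra$ and $\la a\ra$ are read off from \eqref{thetainf}. On $[0,\infty)$, $U_0$ vanishes exactly up to $\min a$, and $V_0$ vanishes exactly from $\max a$ on.

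To find $K$, use the low energy behavior of $\cN$. By \eqref{axes} and evenness,
$$ \Delta(iE,\lambda)=1+\tfrac12L^2(\la w\ra^2\lambda^2-E^2)+O((|E|+|\lambda|)^4). $$
The bottom of the spectrum of $H_\lambda$ is positive for $\lambda\neq0$ and tends to infinity with $\lambda$. So, as $E\to0$, the function $u$ is supported in $\lambda=O(E)$ and equals $\sqrt{(E^2-\la w\ra^2\lambda^2)_+}+o(E)$. Hence
$$ \cN(E)=-\frac{\pi K}{16\la w\ra}E^2+o(E^2), $$
and $K=\tilde K$.
\endproof

If $a$ is constant, we have already shown that $\tilde a=a$. For the rest of the section, $a$ and $\tilde a$ are not constant.

\subsection{The Bohr--Sommerfeld rule}

Choose $\beta>\alpha$ so that neither $a$ nor $\tilde a$ has a critical value in $(\alpha,\beta]$. In one period of $x$, the set $\{a<\beta\}$ has finitely many components, which we call {\em wells}. Each contains a single critical point, where $a=\alpha$. For the $j$-th well and $\alpha<\mu<\beta$, let
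\begin{equation}\label{ST}
S_j(\mu)=2\int\sqrt{\mu^2-a^2}\,dx,\qquad T_j(\mu)=\frac1{12\mu}\frac d{d\mu}\int\frac{2a_x^2-a\,a_{xx}}{\sqrt{\mu^2-a^2}}\,dx,
\end{equation}
where the integrals are over the part of the well with $a<\mu$. These functions are real analytic, and $S_j'>0$.

We use the following standard result; see \cite{CdV1}, \cite{CdV2} for the rule and \cite{HS} for the decoupling of wells. On compact subsets of $(\alpha,\beta)$, and uniformly in the Floquet boundary condition, the square roots of the eigenvalues of $h^2\widehat H_{1/h}$ on one period agree up to $O(h^3)$, with multiplicity, with the solutions of the equations
\begin{equation}\label{BS}
S_j(\mu)+h^2T_j(\mu)\in\pi h(2\Z+1),
\end{equation}
taken for all wells $j$. To check the form of $T_j$, recall that for a potential $W$ and an energy $y$ the left hand side is
$$ 2\int\sqrt{y-W}\,dx-\frac{h^2}{12}\frac d{dy}\int\frac{W_{xx}\,dx}{\sqrt{y-W}}+O(h^4). $$
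Put $W=a^2+h\,a_x$ and $y=\mu^2$. The term of order $h$ is $-h\int a_x(y-a^2)^{-1/2}dx=0$. The first integral also contributes $\frac{h^2}2\frac d{dy}\int a_x^2(y-a^2)^{-1/2}dx$, and adding the two terms of order $h^2$ gives \eqref{ST}.

Let $\cS_h$ be the set of $\mu>0$ such that $\mu^2$ is in the spectrum of $h^2\widehat H_{1/h}$ on the line. It is the support of $dU_h$ in $(0,\infty)$. Fix a compact interval $J\subset(\alpha,\beta)$. Near $J$, the set $\cS_h$ and the set of solutions of \eqref{BS} are within $O(h^3)$ of each other. Counting periodic eigenvalues also gives
\begin{equation}\label{count}
U_h(s+h)-U_h(s)\leq Ch\qquad\text{for $s$ near $J$}.
\end{equation}

\begin{lem}\label{lower}
There is a $c>0$ such that, for small $h$, we have $V_h(\mu)\geq c$ at all points $\mu$ near $J$ whose distance from $\cS_h$ is at least $h^3$.
\end{lem}

\proof Integrating \eqref{thouless} gives, for $0<y\leq1$,
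$$ V_h(\mu)=V_h(\mu+iy)-\frac1{2\pi}\int_\R\log\Big(1+\frac{y^2}{(s-\mu)^2}\Big)\,dU_h(s). $$
By \eqref{count}, a fixed neighborhood of $\mu$ contributes at most $Cy+Ch\log(1/h)$ to the integral. The rest contributes at most $Cy^2$, since $\int(1+s^2)^{-1}dU_h=\pi\re\theta_h'(i)$ is bounded. Now $V_h(\mu+iy)\to V_0(\mu+iy)$, and $V_0$ is continuous and positive on $J$. Choose $y$ small, and then $h$ small.
\endproof

\begin{lem}\label{rational}
The labels $\nu$ with $A_\nu\not\equiv0$ have positive upper density, and $L/\tilde L$ is rational.
\end{lem}

\proof For one well, \eqref{BS} has at least $c/h$ solutions in $J$, spaced at least $ch$ apart. Between two consecutive ones there are boundedly many solutions for the other wells, and therefore an open gap of $\cS_h$. So at least $c/h$ labels of size at most $C/h$ have $A_\nu(1/h)>0$. This proves the first claim. By Theorem~\ref{periods}, the distance from such a label to $\frac\pi{\tilde L}\Z$ tends to $0$ as $\nu\to\infty$. If $L/\tilde L$ were irrational, these labels would have density zero, by equidistribution.
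\endproof

\subsection{The spectrum to second order}

The periods of the low gaps are still unknown, and a direct estimate of their effect loses the term of order $h^2$ in \eqref{BS}. By \eqref{low}, however, they only affect a neighborhood of size $h$ of the point $\alpha$. We use a weight that vanishes at this point.

\begin{thm}\label{spectrum}
For small $h$, every point of $\cS_h\cap J$ is within $O(h^{5/2})$ of $\tilde\cS_h$. The same holds with the two spacetimes exchanged.
\end{thm}

\proof By Lemma~\ref{rational}, all labels of both spacetimes lie in one lattice. So, for small $\epsilon$, Theorem~\ref{periods} holds with $\tilde\nu=\nu$. Since $K=\tilde K$, Lemma~\ref{compare} applies with $y_0=h\nu_0$. Call $y>y_0$ {\em regular} if $y/h$ is not a label of either spacetime. For such $y$, let $\mu_y\in\cS_h$ and $\tilde\mu_y\in\tilde\cS_h$ be the points where $U_h$ and $\tilde U_h$ take the value $y$. Then
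\begin{equation}\label{samemass}
\Phi_h(\mu_y)=\tilde\Phi_h(\tilde\mu_y).
\end{equation}

Take $\omega=1-\alpha^2/\mu^2$. Since $\theta_h-\tilde\theta_h$ is even near $0$ and vanishes at $0$, we have $F=O(\mu^3)$ and $f=O(\mu)$ there. By Proposition~\ref{classical} and \eqref{mass}, the three coefficients in \eqref{thetainf} agree for the two spacetimes. So $F'$ and $f'$ are $O(|\mu|^{-3})$ at infinity, and part (2) of the lemma applies.

By part (1) and \eqref{low}, the product $\re F'\cdot\im F$ can be negative only at points of $I_h=[\alpha-Ch,\alpha+Ch]$ where $U_h$ and $\tilde U_h$ are both at most $h\nu_0$. At these points $\omega^2=O(h^2)$ and $\re F'=O(h)$. Also $\im F=O(h)$ on $I_h$. Indeed, $\Phi_h$ and $\tilde\Phi_h$ are uniformly Lipschitz there, and a regular $y\in(y_0,y_0+h)$ gives two points of $I_h$ that satisfy \eqref{samemass}. As $I_h$ has length $O(h)$, we obtain
$$ \iint_{\C_+}|f'|^2=O(h^5). $$

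The function $\im f$ vanishes on the imaginary axis, and $\re f$ vanishes on $(0,\alpha/2)$. By the Poincar\'e inequality, $f$ is $O(h^{5/2})$ in $L^2$ on any fixed rectangle $(0,b)\times(0,1)$. Near $J$ the weight $\omega$ is bounded below, so the same bound holds there for $F$. On the real axis near $J$, the vertical derivative of $(\im F)^2$ is $2\re F'\im F\geq0$. Hence the even reflection of $(\im F)^2$ is subharmonic near $J$. The mean value inequality gives
\begin{equation}\label{sup}
\sup_J|\Phi_h-\tilde\Phi_h|=\sup_J|\im F|=O(h^{5/2}).
\end{equation}

We may apply this to a slightly larger interval than $J$. The points $\mu_y$ with $y$ regular are dense in $\cS_h$ near $J$, so it is enough to consider them. By \eqref{samemass} and \eqref{sup},
$$ |\tilde\Phi_h(\mu_y)-\tilde\Phi_h(\tilde\mu_y)|=O(h^{5/2}). $$
Let $d$ be the smaller of $h$ and the distance from $\mu_y$ to $\tilde\cS_h$, and suppose $d\geq2h^3$. By Lemma~\ref{lower}, $\tilde V_h\geq c$ on $[\mu_y-d/2,\mu_y+d/2]$. The point $\tilde\mu_y$ lies outside this interval, so the left hand side is at least $c'd$. Hence $d=O(h^{5/2})$.
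\endproof

\section{The Torelli theorem}\label{TorSec}

We can now state the main result, without the normalization \eqref{norm}.

\begin{thm}\label{main}
Two analytic Robertson--Walker spacetimes satisfy $a_{2n}=\tilde a_{2n}$ for all $n\geq0$ if and only if they have the same volume and there are constants $c>0$, $t_0\in\R$ and a sign such that
$$ \tilde a(t)=c\,a(\pm t+t_0)\quad\text{for all }t,\qquad \tilde K=c^2K . $$
In this case their universal covers are isometric. If $\Sigma$ and $\tilde\Sigma$ are both the unit sphere, then the spacetimes themselves are isometric.
\end{thm}

\proof The conditions are sufficient. Indeed, the ratio $a_{2n}/a_0$ is a ratio of time averages of local invariants, so it depends only on $a$ and $K$, and $a_0$ is the volume divided by $4\pi^2$.

Conversely, suppose the coefficients agree, and impose \eqref{norm}. By Proposition~\ref{classical}, $K=\tilde K$, and we may assume that $a$ and $\tilde a$ are not constant. We first find a pair of wells with the same functions \eqref{ST}, and then show that $a$ and $\tilde a$ agree on them.

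\smallskip

The finitely many analytic functions $S_j$, $\tilde S_j$ are totally ordered on some compact interval $J\subset(\alpha,\beta)$. After renumbering, and exchanging the spacetimes if necessary, we may assume that $S_1$ is the largest. Fix $\mu$ in the interior of $J$, and put
$$ \varrho_j=\frac{\tilde S_j(\mu)}{S_1(\mu)}\in(0,1],\qquad e_j=\frac1\pi\Big(\tilde T_j-\frac{\tilde S_j'\,T_1}{S_1'}\Big)(\mu). $$
Let $N$ be a common denominator of those $\varrho_j$ that are rational. For large integers $l$, take $h=S_1(\mu)/(\pi(2Nl+1))$. By \eqref{BS}, the set $\cS_h$ contains a point $\mu-h^2T_1(\mu)/S_1'(\mu)+O(h^3)$. By Theorem~\ref{spectrum}, and \eqref{BS} for the second spacetime, there is a $j=j(l)$ with
\begin{equation}\label{dioph}
(2Nl+1)\varrho_j+h\,e_j\in 2\Z+1+O(h^{3/2}).
\end{equation}
If $\varrho_j$ is irrational, this holds only for a set of $l$ of density zero, by equidistribution. If $\varrho_j<1$ is rational, then $(2Nl+1)\varrho_j\equiv\varrho_j$ modulo $1$, so it fails for all large $l$. Hence some $j$ with $\varrho_j=1$ satisfies \eqref{dioph} for infinitely many $l$, and this forces $e_j=0$.

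One index $j$ has $\varrho_j=1$ and $e_j=0$ for uncountably many $\mu$. By analyticity $\tilde S_j=S_1$, and then $\tilde T_j=T_1$, on all of $(\alpha,\beta)$.

\smallskip

For $\alpha<s<\beta$, let $b_+(s)$ and $b_-(s)$ be the values of $|a_x|$ at the right and left points of the first well where $a=s$. Put $B=b_++b_-$ and $B^*=1/b_++1/b_-$. Define $\tilde b_\pm$, $\tilde B$, $\tilde B^*$ in the same way from the $j$-th well of $\tilde a$. Changing variables in \eqref{ST} gives
$$ S_1=2\int_\alpha^\mu\sqrt{\mu^2-s^2}\,B^*(s)\,ds,\qquad T_1=\frac1{12\mu}\frac d{d\mu}\int_\alpha^\mu\frac{2B(s)-sB'(s)}{\sqrt{\mu^2-s^2}}\,ds . $$
Abel transforms are injective, so $B^*=\tilde B^*$. Let $\chi=B-\tilde B$. The Abel transform of $2\chi-s\chi'$ is constant, so for some constant $C_0$
\begin{equation}\label{ode}
2\chi-s\chi'=\frac{C_0\,s}{\sqrt{s^2-\alpha^2}} .
\end{equation}
At an analytic minimum, degenerate or not, $b_+/b_-\to1$ and $b_\pm=O(\sqrt{s-\alpha})$ as $s\to\alpha$. Thus $BB^*\to4$ and $\tilde B\tilde B^*\to4$, and therefore $\chi=o(\sqrt{s-\alpha})$. Integrating \eqref{ode} from $\alpha$ shows that $C_0=0$. Then $\chi$ is a multiple of $s^2$ that vanishes at $\alpha$, so $\chi=0$.

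The numbers $B$ and $B^*$ determine the sum and the product of $b_+$ and $b_-$. Hence $(b_+-\tilde b_+)(b_+-\tilde b_-)=0$, and by analyticity one of the two factors vanishes identically. So $a(x)$ and one of the functions $\tilde a(\pm x)$ solve the same equation $y_x=b_+(y)$ on suitable intervals. They agree there after a translation, and hence everywhere. Since $dt=a\,dx$, we obtain $\tilde a(t)=a(\pm t+t_0)$. Undoing \eqref{norm} introduces the constant $c$. The volumes agree because $a_0=\tilde a_0$.

Finally, if both sections are the unit sphere then $c=1$, and the equality of volumes $L\la a^3\ra=\tilde L\la\tilde a^3\ra$ gives $L=\tilde L$.
\endproof

\begin{cor}\label{exact}
Among analytic Robertson--Walker metrics on $S^1\times S^3$ with round spatial sections, the coefficients $a_{2n}$ and the spin structure determine the Dirac spectrum, and hence $\Tr f(D/\Lambda)$ for all $f$ and $\Lambda$. Two such metrics with the same Dirac spectrum are isometric.
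\end{cor}

\proof Rescale both sections to unit radius and apply Theorem~\ref{main}. For the last statement, note that the spectrum determines the heat trace.
\endproof

\section{The Laplacian on tori of revolution}\label{ToriSec}

An analytic torus of revolution is $(\R/L\Z)\times(\R/L_1\Z)$ with a metric $dt^2+a(t)^2dy^2$, where $a$ is positive and real analytic.

\begin{thm}\label{tori}
The scalar Laplacians of two analytic tori of revolution have the same heat invariants if and only if the tori have the same area and $\tilde a(t)=c\,a(\pm t+t_0)$ for some $c>0$, $t_0$ and sign. In particular, isospectral analytic tori of revolution have isometric universal covers.
\end{thm}

\proof Sufficiency follows from locality, as before. For the converse, rescale so that $LL_1=\tilde L\tilde L_1=2\pi$. The Laplacian is the direct sum of the operators
$$ H_\lambda=-\partial_t^2+\lambda^2w^2+W_0,\qquad W_0=a^{-1/2}(a^{1/2})'',\qquad\lambda\in\tfrac{2\pi}{L_1}\Z . $$
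The substitution $\psi=a^{1/2}\varphi$ turns $(H_\lambda+m^2)\psi=0$ into $(\widehat H_m+\lambda^2)\varphi=0$, where now $\widehat H_m=-\partial_x^2+m^2a^2$. Their common discriminant is even in $m$ and in $\lambda$. We repeat the proof with these operators, and with each of the weights $P$, $\kappa^2+K/4$ and $P_h$ replaced by $1$. The changes are as follows.

In \eqref{ric} the term $\lambda w'$ becomes $W_0$, which enters the recursion in $r_1$ and has the same bounds as $r_0'$. Poisson summation shows directly that $\Xi$ has the same expansion as the trace of the cube of the resolvent. In Lemma~\ref{analytic} we have $\partial_\lambda H_\lambda=2\lambda w^2>0$ for all $\lambda>0$. So Theorem~\ref{DOS} and all of Section~\ref{GapSec} hold.

In Section~\ref{SemiSec}, a gap now has mass $h^2A_\nu(1/h)$. The total mass is $\Phi_h(0)=\frac\pi4\la a\ra$, which is determined by the area. Only the first two terms of \eqref{thetainf} are needed, and they are unchanged. In Proposition~\ref{classical} we have $F=O(\mu^3)$ at $0$, and we take $\omega=\mu^{-2}$. This gives $\theta_0=\tilde\theta_0$, and there is no curvature to determine. In \eqref{ST} the numerator $2a_x^2-a\,a_{xx}$ becomes $-a_x^2-a\,a_{xx}$. Lemmas~\ref{lower} and~\ref{rational} are unchanged.

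The proof of Theorem~\ref{spectrum} used the equality $\theta_h(0)=\tilde\theta_h(0)$, which no longer follows from \eqref{axes}. We prove it as follows. By Lemma~\ref{rational}, infinitely many labels have $A_\nu\not\equiv0$. For such a large label, Lemmas~\ref{match} and~\ref{continue} give $\Pi_\nu=\tilde\Pi_\nu\not\equiv0$ near $\nu$. The function $(E_\nu^+(\lambda)^2-E_\nu^-(\lambda)^2)^2$ is then analytic and not identically zero, so the gap is open for all small $\lambda>0$. Since $E_\nu^-(\lambda)$ increases with $\lambda$,
$$ E_\nu^-(0)=\inf\{E:\Pi_\nu(E)>0\}=\tilde E_\nu^-(0). $$
So $p(E,0)=\tilde p(E,0)$ along a sequence $E\to\infty$, and the two asymptotic expansions \eqref{kdv} coincide to all orders. By Lemma~\ref{gevrey} with $\lambda=0$ and $N=\lfloor c'|m|\rfloor$, the difference $\gamma(m,0)-\tilde\gamma(m,0)$ is exponentially small in a half plane. It is therefore zero, and $\theta_h(0)=ih\gamma(1/h,0)=\tilde\theta_h(0)$.

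Theorem~\ref{spectrum} now follows as before. In the proof of Theorem~\ref{main}, the left hand side of \eqref{ode} becomes $-\chi-s\chi'$, and the same argument gives $\chi=0$.
\endproof

\section{Periods and motives}\label{MotSec}

In this section $\Sigma$ is the unit sphere. Suppose that $a$ is not constant and that $(a,a')$ satisfies a polynomial equation with algebraic coefficients. Let $X$ be the smooth projective model of the Zariski closure of the curve $t\mapsto(a(t),a'(t))$. Then $a$ is a rational function on $X$, and $dt=da/a'$ is a rational differential. Let $X^\circ$ be the complement of their zeros and poles. By \cite{FGK}, each $a_{2n}$ is the integral of an algebraic differential on $X^\circ$ over the loop $0\leq t\leq L$. So, after the integration in time, the mixed Tate periods of \cite{FM} give periods of the motive of $X^\circ$.

This motive need not be mixed Tate. For example, the Euclidean Friedmann equation with radiation and a cosmological constant,
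$$ (aa')^2=a^2-H^2a^4-\varrho,\qquad 0<4H^2\varrho<1, $$
has positive periodic solutions, for which $X$ has genus one.

\begin{cor}\label{motive}
The sequence of periods $(a_{2n})_{n\geq0}$ determines the curve $X$, the function $a$ and the differential $\pm dt$, and hence the motive of $X^\circ$. Every analytic Robertson--Walker metric on $S^1\times S^3$ with these coefficients is algebraic in the above sense.
\end{cor}

\proof By Theorem~\ref{main}, the coefficients determine the plane curve traced by $(a,a')$, up to the sign of $a'$.
\endproof

In a model with finitely many parameters, finitely many periods suffice.

\begin{cor}\label{finite}
Let the scaling factor $a(t;s)$ and its period $L(s)$ be real analytic in all variables, for $s$ in an open subset of $\R^d$. For every compact set of parameters there is an $N$ such that two members of the family with parameters in this set, and with the same $a_0,a_2,\ldots,a_{2N}$, are isometric.
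\end{cor}

\proof The integrands of the $a_{2n}$ are polynomials in $1/a$ and the derivatives of $a$. So all the functions $a_{2n}(s)$ extend holomorphically to one complex neighborhood of the compact set. The analytic sets $\{(s,s'):a_{2n}(s)=a_{2n}(s')\text{ for }n\leq N\}$ decrease with $N$. A decreasing sequence of complex analytic sets is stationary on each compact set, and Theorem~\ref{main} applies.
\endproof

\begin{rem}{\rm
No single $N$ works for all analytic scaling factors. The metrics with $a=1+\sum_{j=1}^{N+2}c_j\cos(jt)$, $L=2\pi$ and small $c_j>0$ are pairwise non-isometric, and a continuous map from an open subset of $\R^{N+2}$ to $\R^{N+1}$ is never injective. Analyticity cannot be weakened to smoothness either. For a smooth bump $\varphi$ with small support, the coefficients of $a=1+\varphi(t)+\varphi(t-s)$ do not depend on $s$ while the two supports are disjoint. Our proof also uses that $a$ is positive and periodic. It does not cover scaling factors that vanish, such as those of Robertson--Walker metrics on $S^4$.}
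\end{rem}

\begin{thebibliography}{99}

\bibitem{BGK} M.~van den Berg, P.~Gilkey, K.~Kirsten, {\em Growth of heat trace and heat content asymptotic coefficients}, arXiv:1105.1762.

\bibitem{BH} J.~Br\"uning, E.~Heintze, {\em Spektrale Starrheit gewisser Drehfl\"achen}, Math. Ann. 269 (1984), 95--101.

\bibitem{CCact} A.H.~Chamseddine, A.~Connes, {\em The spectral action principle}, Comm. Math. Phys. 186 (1997), 731--750.

\bibitem{CC} A.H.~Chamseddine, A.~Connes, {\em Spectral action for Robertson--Walker metrics}, J. High Energy Phys. (2012), no. 10, 101.

\bibitem{CdV1} Y.~Colin de Verdi\`ere, {\em Bohr--Sommerfeld rules to all orders}, Ann. Henri Poincar\'e 6 (2005), 925--936.

\bibitem{CdV2} Y.~Colin de Verdi\`ere, {\em A semi-classical inverse problem II: reconstruction of the potential}, arXiv:0802.1643.

\bibitem{FFM} W.~Fan, F.~Fathizadeh, M.~Marcolli, {\em Motives and periods in Bianchi IX gravity models}, arXiv:1709.08082.

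\bibitem{FGK} F.~Fathizadeh, A.~Ghorbanpour, M.~Khalkhali, {\em Rationality of spectral action for Robertson--Walker metrics}, J. High Energy Phys. (2014), no. 12, 064.

\bibitem{FKM} F.~Fathizadeh, Y.~Kafkoulis, M.~Marcolli, {\em Bell polynomials and Brownian bridge in spectral gravity models on multifractal Robertson--Walker cosmologies}, arXiv:1811.02972.

\bibitem{FM} F.~Fathizadeh, M.~Marcolli, {\em Periods and motives in the spectral action of Robertson--Walker spacetimes}, Comm. Math. Phys. 356 (2017), 641--671.

\bibitem{FlMc} H.~Flaschka, D.W.~McLaughlin, {\em Canonically conjugate variables for the Korteweg--de Vries equation and the Toda lattice with periodic boundary conditions}, Progr. Theoret. Phys. 55 (1976), 438--456.

\bibitem{Gur} D.~Gurarie, {\em Semiclassical eigenvalues and shape problems on surfaces of revolution}, J. Math. Phys. 36 (1995), 1934--1944.

\bibitem{Har} T.~Harg\'e, {\em Borel summation of the small time expansion of the heat kernel. The scalar potential case}, arXiv:1301.7742.

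\bibitem{HS} B.~Helffer, J.~Sj\"ostrand, {\em Multiple wells in the semi-classical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.

\bibitem{HKLV} J.~Henheik, V.~Kaloshin, Y.~Li, A.~Vig, {\em Spectral rigidity of two-dimensional Liouville tori}, arXiv:2511.10398.

\bibitem{Kor1} E.~Korotyaev, {\em A priori estimates for the Hill and Dirac operators}, arXiv:math/0701437.

\bibitem{Kor2} E.~Korotyaev, {\em Sharp asymptotics of the quasimomentum}, arXiv:1110.4716.

\bibitem{LLT} S.~Li, Y.~Li, X.~Tang, {\em Heat kernel and resurgence}, arXiv:2606.21909.

\bibitem{MO} V.A.~Marchenko, I.V.~Ostrovskii, {\em A characterization of the spectrum of the Hill operator}, Mat. Sb. 97 (1975), 540--606.

\bibitem{Nov} M.V.~Novitskii, {\em Two lectures on spectral invariants for the Schr\"odinger operator}, S\'emin. Th\'eor. Spectr. G\'eom. 18 (1999--2000), 77--107.

\bibitem{Zel1} S.~Zelditch, {\em The inverse spectral problem for surfaces of revolution}, J. Differential Geom. 49 (1998), 207--264.

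\bibitem{Zel2} S.~Zelditch, {\em The inverse spectral problem}, Surveys in Differential Geometry IX (2004), arXiv:math/0402356.

\end{thebibliography}
\end{document}
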